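\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ove}{\overline}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title[A short existence proof for accretive growth]{A short proof of existence for\\ accretive growth in elastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

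\begin{document}

\begin{abstract}
Davoli, Nik, Stefanelli, and Tomassetti proved short-time existence for a model of an elastic solid which grows by accretion at a strain-dependent rate. We give a short, self-contained proof of their theorem under the same assumptions. It uses a single fixed-point argument. Equilibria are shown to depend continuously on the growing domain, outside a countable set of times, by an orthogonality argument. The uniform Korn inequality is obtained by direct integration, without using any theorem on John domains. The proof works on time intervals of arbitrary length.
\end{abstract}
\maketitle

\section{Introduction}

Shells, tree trunks, and printed components all gain mass through their surface. Each new layer is laid on a body which is already deformed, so that this \emph{accretive growth} leaves residual stresses behind. In turn, the deformation may influence how fast the surface advances \cite{goriely}.

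The mechanics of accretion has a long history. It includes the study of self-gravitating accreted bodies in \cite{brown} and the large-deformation theory of \cite{metlov}, where growth is encoded by the time at which each point is attached. Existence theory is more recent. We refer to \cite{bressan} for volumetric growth and to \cite{chiesa,stefanelli} for accretion models different from the one treated here.

This paper concerns a model of {\sc Zurlo and Truskinovsky} \cite{zurlo}, in the form analyzed by {\sc Davoli, Nik, Stefanelli, and Tomassetti} \cite{DNST}. The body starts from a set $\Omega_0\subset\Rz^d$. At time $t>0$ it occupies the sublevel
$$\Omega(t):=\{x\in\Rz^d : \theta(x)<t\}$$
of an unknown \emph{time of attachment} $\theta:\Rz^d\to[0,\infty)$. The displacement $u$, with strain $\epsi(u)=(\nabla u+\nabla u^\top)/2$, and the \emph{backstrain} $\alpha$ are coupled to $\theta$ by
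$$
-\nabla\cdot\CC\big(\epsi(u)-\alpha\big)=f,\qquad
\alpha(x)=K\ove\epsi(u)(x,\theta(x)),\qquad
\gamma(x,\alpha(x))\,|\nabla\theta(x)|=1 .
$$
The first equation holds in $\Omega(t)$, with a traction-free boundary and with $u=0$ on a docking set $\omega\subset\Omega_0$. In the second, $K$ is a space-time convolution and $\ove\epsi(u)$ is the strain extended by zero. The third says that the boundary advances with normal speed $\gamma$.

The main result of \cite{DNST}, Theorem 2.6 there, states that this system has a weak solution on a short time interval $(0,T)$. I am not aware of any other proof than the original one, which nests two fixed-point arguments. For given $\theta$, the first two equations are solved by contractions on successive time intervals. The Schauder Theorem then closes the coupling, provided that $T$ is small. Both stages need a Korn inequality which is uniform over the sets $\Omega(t)$. This is proved by contradiction, by studying Hausdorff limits of John domains. It relies on the John regularity of sublevels \cite{john}, the Korn and Sobolev--Poincar\'e inequalities on John domains \cite{acosta,bojarski}, an exhaustion theorem \cite{vaisala}, and the negligibility of John boundaries \cite{koskela}.

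We prove the same theorem, for every $T>0$, without using any of these results or any result of \cite{DNST}, see Theorem \ref{thm:coupled}. Only textbook analysis is assumed. There are three simplifications.

First, we freeze $\alpha$ in the equilibrium equation and in the eikonal equation at the same time. Then $\theta$ is given by a formula and $u$ by the Lax--Milgram Lemma, and the inner fixed point disappears. At a fixed point, the backstrain in $\Omega(t)$ depends only on strains prior to $t$. Hence the Gronwall Lemma replaces the smallness of $T$.

Second, the passage to the limit in the domain needs no boundary regularity. Traction-free problems are sensitive to perturbations of the domain: if two fronts collide at time $t$, a displacement may jump across the contact surface at time $t$ but not afterwards. We observe that distinct times of this kind produce orthogonal vectors in $L^2$, so that there are only countably many of them. The underlying fact on monotone families of subspaces is classical, and was used for growing cracks by {\sc Dal Maso and Larsen} \cite{dalmaso}. Here it gives both the continuity of the fixed-point map and the measurability of $u$. In particular, it shows that the natural boundary condition passes to the limit, a point not addressed by the interior localization in \cite[Section~4]{DNST}.

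Third, the uniform Korn inequality is proved by a direct estimate, so that no limit of domains has to be studied for it. The ideas in this part are known. We shorten the construction of curves by {\sc Davoli and Stefanelli} \cite{john}. Averaging along these curves, as in \cite{acosta,drelichman}, gives a weighted Poincar\'e inequality of the type found in \cite{boas,hurri}. The harmonic splitting of {\sc Kondratiev and Oleinik} \cite{kondratiev} turns it into the Korn inequality. See also \cite{conti,jiang} for this implication.

Section \ref{sec:setting} contains the assumptions and the statements. The stability of equilibria is proved in Section \ref{sec:equi} and the existence theorem in Section \ref{sec:coupled}. The proof of the Korn inequality, which does not depend on these two sections, is in Section \ref{sec:korn}.

\section{Setting and main results}\label{sec:setting}

We first formulate the problem and solve its two halves for a frozen backstrain. The results are then stated in Subsection \ref{sec:results}.

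\subsection*{Notation}
The dimension $d\geq1$ is arbitrary. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $|U|$ and $1_U$ for the measure and the indicator function of $U\subset\Rz^d$. The norm of $L^2(U)$ is $\|\cdot\|_U$, and $X:=C^0_b(\Rz^d;\Rz^{d\times d})$ carries the supremum norm $\|\cdot\|_\infty$. A \emph{path} is a $1$-Lipschitz map $\rho:[0,\ell]\to\Rz^d$ with $\ell\geq0$. For an open set $\Omega\supset\omega$ we let
$$H^1_\omega(\Omega):=\{v\in H^1(\Omega;\Rz^d): v=0\text{ on }\omega\}.$$
Given $v\in H^1_\omega(\Omega)$, we denote by $\ove\epsi(v)$ and $Jv$ the extensions by zero of $\epsi(v)$ and of the pair $(v,\nabla v)$. Thus $J$ embeds each $H^1_\omega(\Omega)$ isometrically into the same separable Hilbert space
$$H:=L^2(\Rz^d;\Rz^d\times\Rz^{d\times d}).$$
Constants $C$ may change from line to line. They depend on the data only, and never on $\alpha$ or $t$.

\subsection{Assumptions and weak formulation}

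\begin{definition}[John domain]
A nonempty open set $U\subset\Rz^d$ is a \emph{John domain} with center $x_0\in U$ and constant $C_J\in(0,1]$ if each of its points is joined to $x_0$ by a curve $\rho$ in $U$, parametrized by arc length from that point, along which $\dist(\rho(s),\partial U)\geq C_Js$.
\end{definition}

Our standing assumptions are those of \cite{DNST}:
\begin{align}
&T>0,\tag{A1}\label{A1}\\
&\CC\in\Rz^{d\times d\times d\times d}\text{ is symmetric and }\CC\geq c_*\mathbb I\text{ with }c_*>0,\tag{A2}\\
&\Omega_0\subset\Rz^d\text{ is a bounded John domain, with center $x_0$ and constant $C_J$},\tag{A3}\\
&\omega\subset\subset\Omega_0\text{ is nonempty, open, and connected},\tag{A4}\\
&\gamma:\Rz^d\times\Rz^{d\times d}\to[\gamma_*,\gamma^*]\text{ is Lipschitz continuous, with }0<\gamma_*<\gamma^*,\tag{A5}\\
&k\in W^{1,1}(0,T),\text{ and }\phi\in H^1(\Rz^d)\text{ has compact support},\tag{A6}\\
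&f\in C^0([0,T];L^2(\Rz^d;\Rz^d)).\tag{A7}\label{A7}
\end{align}
The operator $K$ is defined by
$$Ke(x,t):=\int_0^t\!\!\int_{\Rz^d}k(t-s)\,\phi(x-y)\,e(y,s)\,\d y\,\d s .$$
A \emph{weak solution} is a triple $(\theta,u,\alpha)$ such that, for a.e.\ $t\in(0,T)$, one has $u(t)\in H^1_\omega(\Omega(t))$ and
\begin{equation}\label{eq:equi}
\int_{\Omega(t)}\CC\big(\epsi(u(t))-\alpha\big):\epsi(v)\,\d x=\int_{\Omega(t)}f(t)\cdot v\,\d x\quad\text{for all }v\in H^1_\omega(\Omega(t)),
\end{equation}
and such that
\begin{align}
&\alpha(x)=K\ove\epsi(u)(x,\theta(x))\quad\text{for all }x\in\Rz^d,\label{eq:alpha}\\
&\gamma(x,\alpha(x))|\nabla\theta(x)|=1\ \text{ in }\Rz^d\setminus\ove{\Omega_0},\qquad\theta=0\ \text{ on }\Omega_0.\label{eq:theta}
\end{align}
The eikonal equation is understood in the usual viscosity sense.

\begin{definition}[Viscosity solution]\label{def:visc}
Let $\alpha\in X$. A continuous $\theta$ solves the equation in \eqref{eq:theta} if the following holds for all $x\notin\ove{\Omega_0}$ and all smooth $\varphi$. If $\theta-\varphi$ has a local maximum at $x$, then $\gamma(x,\alpha(x))|\nabla\varphi(x)|\leq1$. If it has a local minimum at $x$, then $\gamma(x,\alpha(x))|\nabla\varphi(x)|\geq1$.
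\end{definition}

\begin{remark}[Two conventions]
(i) Outside $\Omega(T)$, relation \eqref{eq:alpha} involves times larger than $T$, whose treatment is left implicit in \cite{DNST}. We extend the strain by zero to $t\geq T$ and fix any extension $k\in W^{1,1}(0,\infty)$. One could instead replace $\theta$ by $\min\{\theta,T\}$ in \eqref{eq:alpha}, with no change in the proofs.

(ii) In \cite[Definition 2.2]{DNST} the two viscosity inequalities are printed for $-\theta$ in place of $\theta$. This has to be read as a sign slip. Taken literally, it forbids local maxima of $\theta$ outside $\ove{\Omega_0}$, so that no solution would exist when $\Omega_0$ is an annulus. Definition \ref{def:visc} is the notion used in the results of \cite{bardi,john} on which \cite{DNST} relies.
\end{remark}

Let now $\alpha\in X$ be frozen and set $\gamma_\alpha(x):=\gamma(x,\alpha(x))$. The \emph{cost} of a path $\rho:[0,\ell]\to\Rz^d$ is $\int_0^\ell\d s/\gamma_\alpha(\rho(s))$, a number between $\ell/\gamma^*$ and $\ell/\gamma_*$. As is customary in optimal control \cite{bardi}, we define
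$$
\theta_\alpha(x):=\inf\{\text{cost of }\rho \,:\, \rho\text{ is a path from $x$ to a point of }\Omega_0\},\qquad
\Omega_\alpha(t):=\{\theta_\alpha<t\}.
$$
Clearly, $\theta_\alpha=0$ on $\Omega_0$ and
$$\Omega_0\subset\Omega_\alpha(t)\subset D:=\Omega_0+B_{\gamma^*T}\quad\text{for all }t\in(0,T].$$

\begin{lemma}[Growth, given the backstrain]\label{lem:growth}
The function $\theta_\alpha$ is $(1/\gamma_*)$-Lipschitz and solves \eqref{eq:theta}. Moreover,
\begin{equation}\label{eq:ratio}
\theta_\alpha\leq\big(1+C\|\alpha-\beta\|_\infty\big)\,\theta_\beta\quad\text{for all }\alpha,\beta\in X.
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma_\beta/\gamma_\alpha\leq1+\Lip(\gamma)\|\alpha-\beta\|_\infty/\gamma_*$, comparing costs gives \eqref{eq:ratio}. By concatenation of paths, $\theta_\alpha(x)-\theta_\alpha(y)$ is at most the cost of the segment from $x$ to $y$. This gives the Lipschitz bound. If $\theta_\alpha-\varphi$ has a local maximum at $x$, it also gives, for $|\nu|=1$ and $r\downarrow0$,
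$$\varphi(x)-\varphi(x-r\nu)\leq\theta_\alpha(x)-\theta_\alpha(x-r\nu)\leq r/\gamma_\alpha(x)+o(r).$$
Hence $\gamma_\alpha(x)|\nabla\varphi(x)|\leq1$. If $\theta_\alpha-\varphi$ has a local minimum at $x\notin\ove{\Omega_0}$, let $0<r<\dist(x,\Omega_0)$ and take a path $\rho$ from $x$ to $\Omega_0$ of cost at most $\theta_\alpha(x)+r^2$. Splitting it at $y=\rho(r)$ we find, as $r\downarrow0$,
$$r/\gamma_\alpha(x)+o(r)\leq\theta_\alpha(x)-\theta_\alpha(y)\leq\varphi(x)-\varphi(y)\leq r|\nabla\varphi(x)|+o(r).$$
Hence $\gamma_\alpha(x)|\nabla\varphi(x)|\geq1$.
\end{proof}

The equilibrium problem is coercive by the following inequality, proved in Section \ref{sec:korn}.

\begin{proposition}[Uniform Korn inequality]\label{prop:korn}
For all $\alpha\in X$, $t\in(0,T]$, and $v\in H^1_\omega(\Omega_\alpha(t))$,
$$\|v\|_{H^1(\Omega_\alpha(t))}\leq C\|\epsi(v)\|_{\Omega_\alpha(t)}.$$
\end{proposition}

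By the Lax--Milgram Lemma, problem \eqref{eq:equi} on $\Omega_\alpha(t)$ thus has a unique solution $u_\alpha(t)\in H^1_\omega(\Omega_\alpha(t))$ for every $\alpha\in X$ and $t\in(0,T)$. Testing with $u_\alpha(t)$ and using $\Omega_\alpha(t)\subset D$, we get
\begin{equation}\label{eq:energy}
\|Ju_\alpha(t)\|_H\leq C\Big(1+\sup_{\Omega_\alpha(t)}|\alpha|\Big).
\end{equation}

\subsection{Main results}\label{sec:results}

\begin{theorem}[Stability of equilibria]\label{thm:stab}
For every $\alpha\in X$ there is an at most countable set $N\subset(0,T)$ with the following property. If $\alpha_n\to\alpha$ in $X$ and $t_n\to t\in(0,T)\setminus N$, then $Ju_{\alpha_n}(t_n)\rightharpoonup Ju_\alpha(t)$ weakly in $H$.
\end{theorem}

\begin{theorem}[Existence for the coupled problem]\label{thm:coupled}
Assume \eqref{A1}--\eqref{A7}, with $T>0$ arbitrary. Then problem \eqref{eq:equi}--\eqref{eq:theta} has a weak solution $(\theta,u,\alpha)$. The functions $\theta:\Rz^d\to[0,\infty)$ and $\alpha\in X$ are Lipschitz continuous, $u$ is measurable on the open set
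$$Q:=\{(x,t)\in\Rz^d\times(0,T):\theta(x)<t\},$$
and $t\mapsto\|u(t)\|_{H^1(\Omega(t))}$ belongs to $L^\infty(0,T)$.
\end{theorem}

For small $T$, this is \cite[Theorem 2.6]{DNST}.

\section{The equilibrium problem on varying domains: Proof of Theorem \ref{thm:stab}}\label{sec:equi}

Write $\theta=\theta_\alpha$, $\Omega(t)=\Omega_\alpha(t)$, and $V(t)=H^1_\omega(\Omega(t))$.

\medskip
\noindent\textbf{Step 1: The exceptional times.}
Let $W(t)\subset V(t)$ be the subspace of restrictions to $\Omega(t)$ of functions which belong to $V(s)$ for some $s\in(t,T)$. Let $N_1$ be the set of $t\in(0,T)$ for which $W(t)$ is not dense in $V(t)$. For each $t\in N_1$ choose a unit vector $w_t\in V(t)$ orthogonal to $W(t)$. If $t<s$ both belong to $N_1$, then
$$(Jw_t,Jw_s)_H=\big(w_t,w_s|_{\Omega(t)}\big)_{H^1(\Omega(t))}=0 .$$
Thus $(Jw_t)_{t\in N_1}$ is an orthonormal family in the separable space $H$, and $N_1$ is at most countable. So is $N_2:=\{t\in(0,T):|\{\theta=t\}|>0\}$, because these level sets are disjoint subsets of $D$. We set $N:=N_1\cup N_2$.

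\medskip
\noindent\textbf{Step 2: Passage to the limit.}
Let $\alpha_n\to\alpha$ and $t_n\to t\notin N$. Write $\Omega_n=\Omega_{\alpha_n}(t_n)$ and $u_n=u_{\alpha_n}(t_n)$. Applying \eqref{eq:ratio} in both directions we see that, whenever $0<r<t<s<T$,
\begin{equation}\label{eq:sandwich}
\Omega(r)\subset\Omega_n\subset\Omega(s)\quad\text{for all large }n.
\end{equation}
As $t\notin N_2$, it follows that $1_{\Omega_n}\to1_{\Omega(t)}$ almost everywhere.

By \eqref{eq:energy}, the sequence $Ju_n$ is bounded in $H$. Let $(w,G)$ be the weak limit of a subsequence. By \eqref{eq:sandwich}, this limit vanishes a.e.\ outside each $\Omega(s)$ with $s>t$, hence a.e.\ outside $\Omega(t)$. Moreover, $G=\nabla w$ in each $\Omega(r)$ with $r<t$, hence in their union $\Omega(t)$, and $w=0$ on $\omega$. Therefore $w\in V(t)$ and $(w,G)=Jw$.

Let $v\in V(s)$ with $s\in(t,T)$. For large $n$, the restriction of $v$ to $\Omega_n$ is an admissible test function for $u_n$, so that
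$$\int_{\Omega(s)}\CC\big(\ove\epsi(u_n)-1_{\Omega_n}\alpha_n\big):\epsi(v)\,\d x=\int_{\Omega(s)}1_{\Omega_n}f(t_n)\cdot v\,\d x .$$
Along the subsequence, $\ove\epsi(u_n)\rightharpoonup\ove\epsi(w)$ weakly in $L^2$, while $1_{\Omega_n}\alpha_n\to1_{\Omega(t)}\alpha$ and $1_{\Omega_n}f(t_n)\to1_{\Omega(t)}f(t)$ strongly in $L^2$. Hence $w$ satisfies \eqref{eq:equi} for all test functions in $W(t)$. These are dense in $V(t)$ because $t\notin N_1$. We conclude that $w=u_\alpha(t)$. Since the limit does not depend on the subsequence, the whole sequence converges. \qed

\section{The coupled problem: Proof of Theorem \ref{thm:coupled}}\label{sec:coupled}

We use the Leray--Schauder Theorem in Schaefer's form \cite[Theorem 11.3]{GT}: \emph{Let $S$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the solutions of $\alpha=\mu S(\alpha)$ are bounded uniformly in $\mu\in[0,1]$, then $S$ has a fixed point.}

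\medskip
\noindent\textbf{Step 1: The map $S$.}
Let $\alpha\in X$. By Theorem \ref{thm:stab} with $\alpha_n=\alpha$, the bounded map $t\mapsto Ju_\alpha(t)$ is weakly continuous outside a countable set. It is hence weakly measurable, and strongly measurable because $H$ is separable. As an element of $L^2(0,T;H)$, it is represented by a measurable function of $(x,t)$. In particular, $u_\alpha$ is measurable in $(x,t)$ and $e_\alpha:=\ove\epsi(u_\alpha)$ belongs to $L^\infty(0,T;L^2(\Rz^d;\Rz^{d\times d}))$. We define
$$S(\alpha)(x):=Ke_\alpha(x,\theta_\alpha(x))\quad\text{for }x\in\Rz^d .$$
If $\alpha=S(\alpha)$, then $(\theta_\alpha,u_\alpha,\alpha)$ solves \eqref{eq:equi}--\eqref{eq:theta}.

\medskip
\noindent\textbf{Step 2: Compactness.}
Let $g(\cdot,s):=\phi*e_\alpha(s)$. By the Cauchy--Schwarz inequality, $|g(x,s)|$ and $|\nabla g(x,s)|$ are at most $\|\phi\|_{H^1}\|e_\alpha(s)\|_{\Rz^d}$. Furthermore,
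$$Ke_\alpha(x,t)=\int_0^tk(t-s)g(x,s)\,\d s,\qquad \partial_tKe_\alpha(x,t)=k(0)g(x,t)+\int_0^tk'(t-s)g(x,s)\,\d s .$$
Since $k$ is bounded and $k'$ is integrable, we obtain with \eqref{eq:energy} that, on $\Rz^d\times[0,\infty)$,
\begin{align}
|Ke_\alpha(x,t)|&\leq C\int_0^{\min\{t,T\}}\|e_\alpha(s)\|_{\Rz^d}\,\d s,\label{eq:causal}\\
\Lip(Ke_\alpha)&\leq C(1+\|\alpha\|_\infty).\label{eq:lip}
\end{align}
By Lemma \ref{lem:growth}, the function $S(\alpha)$ is then Lipschitz with constant $C(1+\|\alpha\|_\infty)$. It vanishes outside the fixed compact set $\ove D+\operatorname{supp}\phi$. By the Arzel\`a--Ascoli Theorem, $S$ sends bounded subsets of $X$ to relatively compact subsets of $X$.

\medskip
\noindent\textbf{Step 3: Continuity.}
Let $\alpha_n\to\alpha$ in $X$. Theorem \ref{thm:stab} gives $e_{\alpha_n}(s)\rightharpoonup e_\alpha(s)$ in $L^2$ for a.e.\ $s$. Testing with $\phi(x-\cdot)$ and using dominated convergence in $s$, we get $Ke_{\alpha_n}\to Ke_\alpha$ pointwise. Also $\theta_{\alpha_n}\to\theta_\alpha$ pointwise by \eqref{eq:ratio}. In view of \eqref{eq:lip}, it follows that $S(\alpha_n)\to S(\alpha)$ pointwise. By Step 2, the convergence is uniform.

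\medskip
\noindent\textbf{Step 4: The a priori bound.}
Let $\alpha=\mu S(\alpha)$ with $\mu\in[0,1]$, and consider the bounded measurable function $m(t):=\|e_\alpha(t)\|_{\Rz^d}$. For $x\in\Omega_\alpha(t)$ we have $\theta_\alpha(x)<t$, so that \eqref{eq:causal} gives $|\alpha(x)|\leq C\int_0^tm(s)\,\d s$. Inserting this into \eqref{eq:energy} yields
$$m(t)\leq C+C\int_0^tm(s)\,\d s\quad\text{for all }t\in(0,T).$$
The Gronwall Lemma gives $m\leq C$, and then \eqref{eq:causal} gives $\|\alpha\|_\infty\leq C$.

Hence $S$ has a fixed point. The stated regularity of the corresponding solution follows from Lemma \ref{lem:growth}, estimate \eqref{eq:energy}, and Steps 1 and 2. \qed

\section{Uniform Korn inequality}\label{sec:korn}

It remains to prove Proposition \ref{prop:korn}. Fix a point $x_\omega\in\omega$ and a path $\Gamma$ in $\Omega_0$ from $x_0$ to $x_\omega$, parametrized by arc length. Let $\ell_\Gamma$ be its length and $d_\Gamma>0$ its distance from $\partial\Omega_0$. Given $\alpha\in X$ and $t\in(0,T]$, write
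$$\theta=\theta_\alpha,\qquad\Omega=\Omega_\alpha(t),\qquad\delta(x)=\dist(x,\Rz^d\setminus\Omega).$$

\medskip
\noindent\textbf{Step 1: Paths to the docking set.}
Let $L:=\gamma^*T+\diam(\Omega_0)/C_J+\ell_\Gamma$. We claim that there is $\kappa\in(0,1]$, depending on the data only, such that each $x\in\Omega$ is joined to $x_\omega$ by a path $\rho:[0,L]\to\Omega$ with
\begin{equation}\label{eq:cone}
\delta(\rho(s))\geq2\kappa s\quad\text{for all }s\in[0,L].
\end{equation}

The Lipschitz bound on $\theta$ gives $\delta\geq\gamma_*(t-\theta)$. Start with a path $\rho:[0,\ell]\to\Rz^d$ from $x$ to $\Omega_0$ of cost less than $t$. Splitting it at $s\in[0,\ell]$ shows that $s/\gamma^*+\theta(\rho(s))<t$. With $q:=\gamma_*/\gamma^*$, we deduce that
$$\ell<\gamma^*t,\qquad\delta(\rho(s))\geq qs\ \text{ for }s\in[0,\ell],\qquad\delta\geq\gamma_*t\geq q\ell\ \text{ on }\Omega_0 .$$
Continue $\rho$ along a John curve of $\Omega_0$ from $\rho(\ell)$ to $x_0$. This curve has length at most $\diam(\Omega_0)/C_J$, and along it
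$$\delta(\rho(s))\geq\max\{q\ell,\,C_J(s-\ell)\}\geq\tfrac12\min\{q,C_J\}\,s .$$
Finally, follow $\Gamma$ and rest at $x_\omega$ until $s=L$. On this last part, $\delta(\rho(s))\geq d_\Gamma\geq d_\Gamma s/L$. This proves the claim. Decreasing $\kappa$, we may also assume that $B:=B_{\kappa L}(x_\omega)\subset\omega$.

\medskip
\noindent\textbf{Step 2: A weighted Poincar\'e inequality.}
We show that every vector- or matrix-valued $g\in C^1(\Omega)\cap L^2(\Omega)$ satisfies
\begin{equation}\label{eq:poincare}
\|g\|_\Omega\leq C\big(\|g\|_B+\|\delta\nabla g\|_\Omega\big).
\end{equation}
Set $w:=|g|^2$. Let $x\in\Omega$, let $\rho$ be as in Step 1, and let $\xi\in B_\kappa$. The curve $s\mapsto y=\rho(s)+s\xi$ runs from $x$ to $x_\omega+L\xi\in B$ with speed at most $2$. By \eqref{eq:cone}, it satisfies
$$|x-y|\leq2s\quad\text{and}\quad\delta(y)\geq\kappa s .$$
In particular it stays in $\Omega$, and
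$$w(x)\leq w(x_\omega+L\xi)+2\int_0^L|\nabla w(\rho(s)+s\xi)|\,\d s .$$
Averaging over $\xi\in B_\kappa$ gives
$$w(x)\leq\frac1{|B|}\int_Bw\,\d y+2\int_0^L\!\!\int_\Omega\frac{1_{\{|x-y|\leq2s\}}\,1_{\{\kappa s\leq\delta(y)\}}}{|B_{\kappa s}|}\,|\nabla w(y)|\,\d y\,\d s .$$
The path $\rho$ no longer appears, and we may integrate over $x\in\Omega$ by the Tonelli Theorem. In the last term, the integral in $x$ contributes at most $|B_{2s}|/|B_{\kappa s}|=(2/\kappa)^d$, and then the integral in $s$ contributes at most $\delta(y)/\kappa$. Therefore
$$\int_\Omega w\,\d x\leq\frac{|D|}{|B|}\int_Bw\,\d y+\Big(\frac2\kappa\Big)^{d+1}\int_\Omega\delta\,|\nabla w|\,\d y .$$
As $|\nabla w|\leq2|g||\nabla g|$, this gives $\|g\|_\Omega^2\leq C\|g\|_B^2+C\|g\|_\Omega\|\delta\nabla g\|_\Omega$, and \eqref{eq:poincare} follows by the Young inequality.

\medskip
\noindent\textbf{Step 3: Harmonic splitting.}
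Given $v\in H^1_\omega(\Omega)$, let $z\in H^1_0(\Omega;\Rz^d)$ be the weak solution of $\Delta z=\Delta v$. In the sense of distributions,
$$\Delta v=\nabla\cdot\big(2\epsi(v)-(\tr\epsi(v))I\big).$$
Testing with $z$ thus gives $\|\nabla z\|_\Omega\leq(2+d)\|\epsi(v)\|_\Omega$. By the Poincar\'e inequality in $H^1_0(D)$,
\begin{equation}\label{eq:z}
\|z\|_{H^1(\Omega)}\leq C\|\epsi(v)\|_\Omega .
\end{equation}
The function $h:=v-z\in H^1(\Omega;\Rz^d)$ is harmonic, hence smooth in $\Omega$, and so is $E:=\epsi(h)$. For $\tau>0$, the function $\eta:=(\delta-\tau)^+$ is $1$-Lipschitz and compactly supported in $\Omega$. Testing $\Delta E=0$ with $\eta^2E$ gives $\|\eta\nabla E\|_\Omega^2\leq2\|\eta\nabla E\|_\Omega\|E\|_\Omega$. Letting $\tau\downarrow0$, we get $\|\delta\nabla E\|_\Omega\leq2\|E\|_\Omega$. The identity
$$\partial_j\partial_lh_i=\partial_jE_{il}+\partial_lE_{ij}-\partial_iE_{jl}$$
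and \eqref{eq:z} now yield
\begin{equation}\label{eq:h}
\|\delta\nabla^2h\|_\Omega\leq C\|E\|_\Omega\leq C\|\epsi(v)\|_\Omega .
\end{equation}

\medskip
\noindent\textbf{Step 4: Conclusion.}
Since $v=0$ on $B\subset\omega$, we have $h=-z$ on $B$. Apply \eqref{eq:poincare} first to $\nabla h$ and then to $h$. By \eqref{eq:z}, \eqref{eq:h}, and $\delta\leq\diam D$,
\begin{align*}
\|\nabla h\|_\Omega&\leq C\big(\|\nabla z\|_B+\|\delta\nabla^2h\|_\Omega\big)\leq C\|\epsi(v)\|_\Omega,\\
\|h\|_\Omega&\leq C\big(\|z\|_B+\|\delta\nabla h\|_\Omega\big)\leq C\|\epsi(v)\|_\Omega .
\end{align*}
Together with \eqref{eq:z}, this bounds $v=h+z$ in $H^1(\Omega;\Rz^d)$. All constants depend only on $d$, $D$, $L$, and $\kappa$, and Proposition \ref{prop:korn} is proved. \qed

\begin{remark}[Prescribed growth]
The intermediate result \cite[Theorem 2.5]{DNST}, on the unique solvability of \eqref{eq:equi}--\eqref{eq:alpha} for given $\theta$, was not needed above. It follows from the same estimates. There the sets $\Omega(t)\supset\omega$ are assumed to be uniformly bounded John domains, with a common constant and a common center in $\omega$. Following a John curve and resting at the center gives \eqref{eq:cone}, so the Korn inequality holds. The argument of Section \ref{sec:equi}, with $\theta$ and $\alpha$ fixed, gives measurability of the equilibria for every bounded Borel function $\alpha$ on $\Omega(T)$. On the space of these functions $S$ is affine, and the estimates \eqref{eq:energy} and \eqref{eq:causal}, written for differences, give
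$$\sup_{\Omega(t)}|S(\alpha)-S(\beta)|\leq C\int_0^t\sup_{\Omega(s)}|\alpha-\beta|\,\d s .$$
Hence $S^n$ has Lipschitz constant at most $(CT)^n/n!$, and $S$ has exactly one fixed point.
\end{remark}

\end{document}
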